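\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dep}{\mathrm{Dep}}
\newcommand{\lm}[1]{\langle #1\rangle}
\newcommand{\va}{\bar a}
\newcommand{\vb}{\bar b}
\newcommand{\vd}{\bar d}
\newcommand{\vu}{\bar u}
\newcommand{\vv}{\bar v}
\newcommand{\vw}{\bar w}
\newcommand{\vy}{\bar y}
\newcommand{\vz}{\bar z}
\newcommand{\ThetaP}{\Theta_2^P}
\newcommand{\CeqP}{\mathrm{C}_{=}\mathrm{P}}
\newcommand{\FPpar}{\mathrm{FP}^{\mathrm{NP}}_{\parallel}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Near-Optimal Decompositions and Finest Partitions\\ in Integer Linear Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

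\begin{abstract}
A formula is monadically decomposable if it can be rewritten so that no atom mentions two variables. It is $\Pi$-decomposable if it can be rewritten so that no atom mentions two blocks of the partition $\Pi$. For quantifier-free integer linear arithmetic, both properties are coNP-complete, and decompositions are exponential in the worst case. We determine the size of the smallest monadic decomposition of \emph{every} decomposable formula, up to a factor polynomial in the input. It is given by an invariant that we call the local index. A decomposition of this size can be computed in output-polynomial time with an NP oracle, and the oracle is needed unless $\mathrm{P}=\mathrm{NP}$. We then drop the assumption that the partition is given. Whether some non-trivial $\Pi$ works was known to be coNP-hard and in $\Sigma_2^P$. We show that this problem is $\ThetaP$-complete under randomised reductions, and that computing the finest partition is $\FPpar$-complete. Finally, we place the problem in $\CeqP$, so that a deterministic hardness proof would give $\mathrm{NP}\subseteq\CeqP$.
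\end{abstract}

\section{Introduction}

A \emph{monadic decomposition} of a formula $\phi$ is an equivalent Boolean combination of atoms with one variable each. Over the natural numbers, $x\le y$ has no such decomposition, while $x\le y\wedge y\le100$ has one. More generally, for a partition $\Pi$ of the variables, a \emph{$\Pi$-decomposition} may use any atom whose variables lie in a single block. These notions were studied for constraint databases by Libkin~\cite{Lib03}, and for Satisfiability Modulo Theories by Veanes \emph{et al.}~\cite{VBNB17}.

Hague, Lin, R\"ummer and Wu~\cite{HLRW20} proved that, for quantifier-free Presburger formulas, monadic decomposability and $\Pi$-decomposability are coNP-complete, and that decompositions can be built in exponential time. The coNP bound has since been extended to real and mixed linear arithmetic~\cite{May23,BGLZ24}. For existential Presburger formulas, monadic decomposability is coNEXP-complete~\cite{HKMMZ24}.

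Two questions were raised in~\cite{HLRW20}. The first concerns the size of decompositions that are not required to be in a normal form. Ganardi and Ricros~\cite{GR26} recently proved an exponential lower bound for them, and identified fragments that have monadic decompositions of polynomial size. One would like to know the answer for each individual formula, and to have an algorithm that is expensive only when the output must be large. The second question is how hard it is to decide whether \emph{some} non-trivial partition admits a decomposition. Here~\cite{HLRW20} leaves a gap between coNP and $\Sigma_2^P$, and we know of no later improvement.

\paragraph{Contributions.}
We first replace the exponential bound in the main theorem of~\cite{HLRW20} by a bound that is tight for every input, up to a polynomial factor. There is no restriction on the atoms, and constants are written in binary. The \emph{local index} of a formula (Definition~\ref{def:index}) counts the residues that the formula tells apart, for one variable and one prime at a time.

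\begin{theorem}[Monadic Decomposition]\label{thm:mon}
Let $\phi$ be a monadically decomposable quantifier-free Presburger formula with local index $\iota$. Every monadic decomposition of $\phi$ contains at least $\iota-1$ distinct atoms. Conversely, $\phi$ has a monadic decomposition of size $\iota\cdot|\phi|^{O(1)}$, and one can be computed in time $(\iota|\phi|)^{O(1)}$ with an NP oracle. This running time can be achieved without the oracle iff $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

Thus a class of decomposable formulas has decompositions of polynomial size exactly when its local index is polynomially bounded. As the lower bound counts distinct atoms, sharing subformulas saves at most a factor $|\phi|^{O(1)}$. For arbitrary partitions we give a construction that needs no oracle.

\begin{theorem}[Variadic Decomposition]\label{thm:var}
Let $\phi$ be quantifier-free and $\Pi$-decomposable. Let $q$ be the largest prime power dividing the modulus of a congruence of $\phi$ that involves more than one block ($q=1$ if there is none). A $\Pi$-decomposition of size $q\cdot|\phi|^{O(1)}$ can be computed in time $(q|\phi|)^{O(1)}$. The linear dependence of the size on $q$ is optimal.
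\end{theorem}

Next we turn to the second question. Every formula $\phi$ has a finest partition $\Pi_\phi$ for which it is decomposable~\cite{CKL01}. The class $\ThetaP$ consists of the problems solvable in polynomial time with $O(\log n)$ NP queries. The class $\FPpar$ consists of the functions computable in polynomial time with one round of parallel NP queries.

\begin{theorem}[Unknown Partition]\label{thm:part}
For quantifier-free Presburger formulas $\phi$ the following hold.
\begin{enumerate}
\item Computing $\Pi_\phi$ is $\FPpar$-complete.
\item Deciding whether $\phi$ is $\Pi$-decomposable for some $\Pi$ with at least two blocks is in $\ThetaP$. It is $\ThetaP$-hard under randomised many-one reductions with exponentially small one-sided error.
\item The problem in (2) is also in the exact counting class $\CeqP$.
\end{enumerate}
\end{theorem}

Unless the polynomial hierarchy collapses, the problem is therefore neither in coNP nor $\Sigma_2^P$-hard. We do not obtain hardness under deterministic many-one reductions, and part~(3) explains why. Such a reduction, even from SAT, would prove $\mathrm{NP}\subseteq\CeqP$, an inclusion that fails relative to an oracle~\cite{Tor91}.

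The work closest to Theorems~\ref{thm:mon} and~\ref{thm:var} is~\cite{GR26}. Our comparison with it is based on its abstract. We claim no priority for the monadic special cases of Theorem~\ref{thm:var}, nor for obtaining small formulas from Chinese remainder representation, a technique from circuit complexity~\cite{BCH86}. Learning from counterexamples, which we use in Section~\ref{sec:mon}, was applied to monadic decomposition in~\cite{MSL21}. The search for an unknown partition has also been studied for conjunctive decompositions of Boolean functions~\cite{EP20}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and collects the tools. Sections~\ref{sec:mon}, \ref{sec:var} and~\ref{sec:part} treat the three theorems in turn, and Section~\ref{sec:app} gives applications. The proofs of two preliminary lemmas and of the $\CeqP$ bound are in the appendices.

\section{Preliminaries}\label{sec:prelim}

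\subsection{Presburger Syntax}

Variables come from a set $X$ of size $n$ and range over $\N$. An \emph{atom} is an inequality $f\ge c$ or a congruence $f\equiv_k c$, where $f$ is a linear form with integer coefficients. A quantifier-free formula $\phi$ is a Boolean combination of atoms, and we view it as a function $\N^X\to\{0,1\}$. Its size $|\phi|$ is its length as a string, with constants in binary.

We write $m$ for the number of atoms of $\phi$, and $f_j\ge c_j$ for its inequalities. Let $M$ be the product of its moduli, and let $H$ be $2$ plus the largest absolute value of a constant. We put
\[
K=(2nH)^{2n+2},\qquad B=KMH .
\]
All these numbers have polynomially many bits.

For $Y\subseteq X$ let $Y^c=X\setminus Y$. The vector $\va_Y$ agrees with $\va$ on $Y$ and is zero elsewhere, and $\N^Y$ is the set of vectors that vanish outside $Y$. We say that $Y$ \emph{cuts} a set $E$ if $E$ meets both $Y$ and $Y^c$.

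\subsection{Decomposability}

We say that $\phi$ is \emph{decomposable on $Y$} if it is equivalent to a formula in which $Y$ cuts the variable set of no atom. For $\va,\va'\in\N^Y$ let
\[
\va\sim_Y\va' \quad\text{iff}\quad \phi(\va+\vb)=\phi(\va'+\vb)\text{ for all }\vb\in\N^{Y^c}.
\]
A \emph{section of $\phi$ on $E$} is a formula obtained by substituting constants for all variables outside $E$. Sections of a $\Pi$-decomposable formula are clearly $\Pi$-decomposable. The following facts are known~\cite{CKL01,Lib03}.

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item $\phi$ is decomposable on $Y$ iff $\sim_Y$ has finite index.
\item $\phi$ is $\Pi$-decomposable iff it is decomposable on each block of $\Pi$. In that case it is a Boolean combination of its sections on the blocks.
\item There is a partition $\Pi_\phi$ such that $\phi$ is decomposable on $Y$ iff $Y$ is a union of blocks of $\Pi_\phi$.
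\end{enumerate}
\end{proposition}
\begin{proof}
In a decomposition, the truth values of the atoms over a block $Y$ determine the $\sim_Y$-class, so the index is finite. Conversely, suppose the index is finite for every block $Y$. Finitely many sections on $Y$ then separate the classes, so each class is a Boolean combination of sections. Changing one block at a time shows that $\phi(\va)$ depends only on the classes of the $\va_Y$. This proves (1) and (2), once we note that a $0/1$ matrix with finitely many distinct rows has finitely many distinct columns.

For (3), let $\phi$ be decomposable on $Y$ and on $Z$. It is a Boolean combination of sections on $Y$ and on $Y^c$, each of which is decomposable on $Z$. Hence it is decomposable on $Y\cap Z$. The sets on which $\phi$ is decomposable thus form a Boolean algebra, and $\Pi_\phi$ consists of its minimal non-empty members.
\end{proof}

\subsection{A Criterion}

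Let $\va\in\N^X$ and $\vv\in M\N^X$, and let $\pi=(S_1,\dots,S_k)$ be a sequence of disjoint subsets of $X$. Empty sets in such sequences are ignored. Define
\[
\lm{\pi}_{\va,\vv}=\lim_{t_k\to\infty}\cdots\lim_{t_1\to\infty}\phi(\va+t_1\vv_{S_1}+\dots+t_k\vv_{S_k}).
\]
The limits exist and can be evaluated in polynomial time by the following \emph{evaluation rule}. A congruence keeps its value at $\va$. An inequality $f\ge c$ is true or false according as the first non-zero number among $f(\vv_{S_1}),\dots,f(\vv_{S_k})$ is positive or negative. If all of them vanish, it keeps its value at $\va$.

Write $\pi|_Y$ for $(S_1\cap Y,\dots,S_k\cap Y)$. For fixed $\va$ and $\vv$ we have:
\begin{equation}\label{eq:restr}
\text{if $\phi$ is decomposable on $Y$, then $\lm{\pi}_{\va,\vv}$ depends only on $\pi|_Y$ and $\pi|_{Y^c}$.}
\end{equation}
To see this, take the limits along multiples of all moduli of a decomposition, and apply the evaluation rule to the decomposition.

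\begin{lemma}[Criterion]\label{lem:crit}
For $Y\subseteq X$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\phi$ is decomposable on $Y$.
\item[(b)] $\lm{(X)}_{\va,\vv}=\lm{(Y,Y^c)}_{\va,\vv}$ for all $\va\in\N^X$ and $\vv\in M\N^X$.
\item[(c)] $\va\sim_Y\va'$ whenever $\va,\va'\in\N^Y$ are congruent modulo $M$ and, for each $j$, the numbers $f_j(\va)$ and $f_j(\va')$ are equal, both greater than $B$, or both less than $-B$.
\end{enumerate}
\end{lemma}

Condition (c) is essentially the test of~\cite{HLRW20}, with the signs of the unbounded forms recorded. The signs are needed, as $x_1\ge x_2$ with $Y=\{x_1,x_2\}$ shows. Rays $\va+t\vv$ as in (b) also serve as witnesses in~\cite{BGLZ24}. The criterion and the next lemma are proved in Appendix~\ref{app:crit}.

\begin{lemma}[Small Witnesses]\label{lem:small}
For all $\va\in\N^X$ and $\vv\in M\N^X$ there are $\va'\in\N^X$ and $\vv'\in M\N^X$ with entries at most $MB$ such that $\vv'$ vanishes wherever $\vv$ does, and $\lm{\pi}_{\va,\vv}=\lm{\pi}_{\va',\vv'}$ for all $\pi$.
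\end{lemma}

\subsection{Arithmetic in Boolean Formulas}

Fix a set of formulas, called \emph{inputs}. A \emph{term} is an expression $w_0+\sum_{i=1}^N w_i[\theta_i]$. Here the $w_i$ are integers in binary, the $\theta_i$ are Boolean combinations of inputs, and $[\theta]\in\{0,1\}$ is the truth value of $\theta$. When we measure a term, each input counts as one symbol. Linear combinations of terms are terms, and so is the product of a term with some $[\theta]$.

\begin{lemma}\label{lem:terms}
The following can be computed in polynomial time.
\begin{enumerate}
\item From a term $\sigma$ and an integer $c$, a Boolean combination of inputs expressing $\sigma\ge c$.
\item From $\sigma$ and $k$, a term for $\sigma\bmod k$, and hence a Boolean combination expressing $\sigma\equiv_k c$.
\item From a linear form $f$ and a number $T$ in binary, a term $\sigma_{f,T}$ with inputs of the form $x\equiv_p r$ that equals $f$ whenever $|f|\le T$.
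\end{enumerate}
\end{lemma}
\begin{proof}
(1) Negating some $\theta_i$ makes the weights non-negative. A balanced tree of carry-save adders, followed by one addition and a comparison, is a circuit of bounded fan-in and logarithmic depth~\cite{Weg87}. It unfolds into a formula of polynomial size.

(2) Reduce all weights modulo $k$, obtaining a term $\sigma'$ with values in $[0,(N+1)k)$. Then $\sigma\bmod k=\sigma'-k\sum_{h=1}^N[\sigma'\ge hk]$.

(3) Let $P>2T$ be the product of the first $\lceil\log_2(2T+1)\rceil$ primes. For $p\mid P$ choose $e_p\in[0,P)$ with $e_p\equiv_p1$ and $e_p\equiv_{P/p}0$. The term $\tilde x=\sum_{p\mid P}\sum_{r<p}e_p\,r\,[x\equiv_p r]$ is congruent to $x$ modulo $P$. Take $\sigma_{f,T}=((f(\tilde x_1,\dots,\tilde x_n)+T)\bmod P)-T$.
\end{proof}

We only nest these operations to constant depth, so all sizes remain polynomial.

\section{Monadic Decomposability}\label{sec:mon}

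In this section $\phi$ is monadically decomposable. For a variable $x$ we regard $\sim_x$ as a relation on $\N$. Lemma~\ref{lem:crit}(c) gives
\begin{equation}\label{eq:per}
u\sim_x u'\quad\text{whenever } u,u'>B \text{ and } u\equiv_M u'.
\end{equation}

\begin{definition}[Local Index]\label{def:index}
Let $p$ be a prime dividing $M$, and let $q_p$ be the largest power of $p$ dividing $M$. For residues $r,r'$ modulo $q_p$, write $r\approx_{x,p}r'$ if $u\sim_xu'$ for all $u,u'>B$ with
\[
u\equiv_{q_p}r,\qquad u'\equiv_{q_p}r',\qquad u\equiv_{M/q_p}u' .
\]
The \emph{local index} $\iota$ of $\phi$ is the largest number of classes of any $\approx_{x,p}$. If $M=1$, then $\iota=1$.
\end{definition}

By~\eqref{eq:per} and the Chinese Remainder Theorem, $\approx_{x,p}$ is an equivalence relation.

\subsubsection*{Example}
The local index of $x\equiv_ky$ is the largest prime power dividing $k$. Now take a prime $p$, a number $1\le\ell<p$, and the formula $x\equiv_py\wedge y<\ell$. All large values of $y$ are equivalent. For $x$, the residues $0,\dots,\ell-1$ are pairwise inequivalent and the others form one class. So $\iota=\ell+1$, however large $p$ is.

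\subsection{Lower Bounds}

A \emph{$p$-ball} is a residue class modulo a power of $p$. The \emph{cells} of a finite set of $p$-balls are the classes of numbers that belong to the same balls. Two $p$-balls are disjoint or nested, so a cell is determined by the smallest ball containing it, if there is one. Hence $s$ balls have at most $s+1$ cells.

\begin{lemma}[Size of Decomposition]\label{lem:lower}
Every monadic decomposition $\psi$ of $\phi$ has at least $\iota-1$ distinct atoms.
\end{lemma}
\begin{proof}
Fix $x$ and $p$, and suppose $\psi$ has $s$ distinct satisfiable congruences in $x$. Each defines a residue class, which is the intersection of a $p$-ball with a class whose modulus is coprime to $p$. We show that numbers $r,r'\in[0,q_p)$ in the same cell of these balls satisfy $r\approx_{x,p}r'$. Then $\approx_{x,p}$ has at most $s+1$ classes.

Write the product of $M$ and all moduli of $\psi$ as $p^dL$ with $p\nmid L$. Let $u,u'$ be as in Definition~\ref{def:index}. Choose $w,w'$ larger than $B$ and than the absolute values of all constants of $\psi$, with
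\[
w\equiv_{p^d}r,\qquad w'\equiv_{p^d}r',\qquad w\equiv_Lw'\equiv_Lu .
\]
Then $w$ and $w'$ satisfy the same atoms of $\psi$, so $w\sim_xw'$. Also $w\equiv_Mu$ and $w'\equiv_Mu'$. By~\eqref{eq:per} we get $u\sim_xw\sim_xw'\sim_xu'$.
\end{proof}

\begin{lemma}[Need for an Oracle]\label{lem:oracle}
If monadic decompositions can be computed in time $(\iota|\phi|)^{O(1)}$ without an oracle, then $\mathrm{P}=\mathrm{NP}$.
\end{lemma}
\begin{proof}
Given a propositional formula $\gamma$ of size $N$, consider the decomposable formula
\[
\phi=\gamma(z_1=0,\dots,z_k=0)\wedge x\equiv_{2^N}y .
\]
If $\gamma$ is unsatisfiable, then $\iota=1$ and the algorithm halts within a fixed polynomial time bound. Otherwise $\iota=2^N$, and by Lemma~\ref{lem:lower} it cannot halt within that bound once $N$ is large.
\end{proof}

\subsection{Upper Bound}

Our aim is to compute, from monadic atoms alone, the binary digits of a bounded representative of the $\sim_x$-class of $x$. We then evaluate $\phi$ on the representatives. The first step is to find the residue classes that have to be tested.

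\begin{lemma}\label{lem:balls}
Given $x$ and $p$, we can compute in time $(\iota|\phi|)^{O(1)}$ with an NP oracle a set $\mathcal C$ of at most $m(\iota-1)$ $p$-balls, with moduli dividing $q_p$, such that residues in the same cell of $\mathcal C$ are $\approx_{x,p}$-equivalent.
\end{lemma}
\begin{proof}
Start with $\mathcal C=\emptyset$. In each round, look for $u,u'>B$ and values $\vb$ of the other variables such that
\[
u\equiv_{M/q_p}u',\qquad u,u'\text{ lie in the same cell of }\mathcal C,\qquad \phi(u,\vb)\ne\phi(u',\vb).
\]
This is a quantifier-free satisfiability problem of size polynomial in $|\phi|$ and $|\mathcal C|$, so the oracle finds a solution if one exists. If there is none, $\mathcal C$ has the required property.

Otherwise define $g\colon\Z/q_p\to\{0,1\}$ by $g(r)=\phi(w,\vb)$, where $w>B$, $w\equiv_{q_p}r$ and $w\equiv_{M/q_p}u$. By~\eqref{eq:per} the choice of $w$ does not matter. The function $g$ is constant on $\approx_{x,p}$-classes, and it separates the residues of $u$ and $u'$.

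We may take $w$ so large that every inequality of $\phi(x,\vb)$ has reached its eventual value. Hence $g$ is a Boolean combination of the congruences of $\phi(x,\vb)$, with the residue of $x$ modulo $M/q_p$ fixed. Each of these is empty or a $p$-ball with modulus dividing $q_p$. Add these at most $m$ balls to $\mathcal C$.

The functions from earlier rounds are constant on the cells used in the current round. So the new $g$ separates two residues that no earlier function does. After $t$ rounds, the functions together divide $\Z/q_p$ into at least $t+1$ parts, each a union of $\approx_{x,p}$-classes. Therefore $t\le\iota-1$.
\end{proof}

\subsubsection*{The Decomposition}
Factor $M$ using the oracle. For each $x$ and each prime $p\mid M$, compute $\mathcal C$ as above and use the oracle to select a number in $[0,q_p)$ from each cell. Let $r_{x,p}$ denote the number selected from the cell that contains $x$.

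Each cell is a ball of $\mathcal C$, or $\N$, minus the maximal balls properly inside it. These descriptions together mention each ball at most twice. Consequently, each binary digit of $r_{x,p}$ is defined by a formula in $x$ of size $\iota\cdot|\phi|^{O(1)}$.

As inputs we take these polynomially many formulas, the atoms $x>B$, and the inputs of $\sigma_{x,B}$. Choose $\varepsilon_p\in[0,M)$ with $\varepsilon_p\equiv_{q_p}1$ and $\varepsilon_p\equiv_{M/q_p}0$. Then
\[
\rho_x=[x\le B]\cdot\sigma_{x,B}+[x>B]\cdot\Bigl((B+1)M+\sum_{p\mid M}\varepsilon_p\,r_{x,p}\Bigr)
\]
is a term of size $|\phi|^{O(1)}$.

We claim that $\rho_x\sim_xx$ for every value of $x$. If $x\le B$, the two are equal. If $x>B$, then $\rho_x>B$, and $\rho_x$ has residue $r_{x,p}$ modulo each $q_p$. Starting from $x$, change the residue modulo one $q_p$ at a time, staying above $B$. Each step preserves the $\sim_x$-class by Lemma~\ref{lem:balls}, and~\eqref{eq:per} finishes the argument.

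It follows that $\phi(x_1,\dots,x_n)$ is equivalent to $\phi(\rho_{x_1},\dots,\rho_{x_n})$. Lemma~\ref{lem:terms} turns the latter into a Boolean combination of inputs of size $|\phi|^{O(1)}$. Writing out the inputs gives a monadic formula of size $\iota\cdot|\phi|^{O(1)}$. Together with Lemmas~\ref{lem:lower} and~\ref{lem:oracle}, this proves Theorem~\ref{thm:mon}.

\section{Variadic Decomposability}\label{sec:var}

We prove Theorem~\ref{thm:var}. Let $\phi$ be $\Pi$-decomposable, where $\Pi=\{Y_1,\dots,Y_k\}$. A block may now have unboundedly large forms, and we cannot read off its values. We show instead that the large forms can be sent to infinity while the others stay fixed. We use the following standard fact, whose proof is recalled in Appendix~\ref{app:crit}.

\begin{lemma}[Small Solutions]\label{lem:ilp}
Let $A\vz\ge\bar r$ be an integer system with $N\le2n$ unknowns and any number of rows. Suppose the entries of $A$ are at most $H$ and those of $\bar r$ at most $T$ in absolute value, where $T\ge M$. Every solution in $\N^N$ has the form $\vz_0+\vd$, where $\vz_0\in\N^N$ is a solution with entries at most $KT/(nH)$, $\vd\in M\N^N$, and $A\vd\ge0$.
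\end{lemma}

In particular, $|f_j|\le KT$ at every valuation made up of entries of $\vz_0$ and zeros.

\subsection{Large Forms}

Put $T_h=K^hB$. Let $Y$ be a block and $\va\in\N^Y$. As there are at most $m$ forms, there is a least $h\in\{0,\dots,m\}$ such that no $|f_j(\va)|$ lies in $(T_h,T_{h+1}]$. Call $f_j$ \emph{large at $\va$} if $|f_j(\va)|>T_h$.

\begin{lemma}\label{lem:large}
There is $\vd\in M\N^Y$ such that $f_j(\vd)$ has the sign of $f_j(\va)$ if $f_j$ is large at $\va$, and is zero otherwise. Moreover, $\va+t\vd\sim_Y\va$ for all $t\in\N$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:ilp} with $T=T_h$ to the equations $f_j(\vz)=f_j(\va)$ for the forms that are not large. We get $\va=\vz_0+\vd$, and these forms vanish at $\vd$. For a large form we have $|f_j(\va)|>T_{h+1}\ge|f_j(\vz_0)|$, so $f_j(\vd)$ has the sign of $f_j(\va)$. The last claim follows from Lemma~\ref{lem:crit}(c).
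\end{proof}

\subsection{Decomposition}

Given $\va\in\N^X$, let $\vv$ be the sum of the vectors that Lemma~\ref{lem:large} provides for $\va_{Y_1},\dots,\va_{Y_k}$. Adding multiples of the $\vv_{Y_i}$ to $\va$ does not change the value of $\phi$. Hence
\[
\phi(\va)=\lm{(Y_1,\dots,Y_k)}_{\va,\vv}.
\]
The statement that $f_j$ is large at $\va_{Y_i}$ is expressed by a formula $L_{j,i}$ of polynomial size, built from inequalities over $Y_i$. The same holds for the statement $L^+_{j,i}$ that it is large and positive. If no $L_{j,i}$ holds, then $|f_j(\va)|\le nT_m$. By the evaluation rule, we obtain a formula equivalent to $\phi$ on replacing every inequality $f_j\ge c_j$ by
\[
\bigvee_i\Bigl(L^+_{j,i}\wedge\bigwedge_{l<i}\neg L_{j,l}\Bigr)\ \vee\ \Bigl(\bigwedge_i\neg L_{j,i}\ \wedge\ \sigma_{f_j,nT_m}\ge c_j\Bigr).
\]
Lemma~\ref{lem:terms} expresses the last comparison by monadic atoms, in polynomial size.

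It remains to treat the congruences that involve several blocks. Split each by trial division into congruences modulo prime powers $q'\le q$. Every binary digit of $x\bmod q'$ is a disjunction of at most $q'$ atoms $x\equiv_{q'}r$. With these disjunctions as inputs, Lemma~\ref{lem:terms} expresses the congruence in size $q\cdot|\phi|^{O(1)}$.

Finally, $x\equiv_qy$ needs $q-1$ atoms by Lemma~\ref{lem:lower}. This completes the proof of Theorem~\ref{thm:var}.

\section{Decomposability Without a Given Partition}\label{sec:part}

Call $\phi$ \emph{splittable} if $\Pi_\phi$ has at least two blocks. This is the property in Theorem~\ref{thm:part}(2).

\subsection{Lower Bounds}

We begin with the function problem. Given propositional formulas $\beta_1,\dots,\beta_k$, let
\[
\phi=\bigwedge_j\bigl(x_j\ne y_j\vee\neg\beta_j(z_{j,1}=0,z_{j,2}=0,\dots)\bigr).
\]
If $\beta_j$ is unsatisfiable, then $\phi$ does not depend on $x_j$, so $\{x_j\}$ is a block. Otherwise $x_j\ne y_j$ is equivalent to a section of $\phi$, so $x_j$ and $y_j$ share a block. The answers to any list of SAT queries can thus be read off one finest partition. This is the hardness claim of Theorem~\ref{thm:part}(1).

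For the decision problem, we make the partition itself encode a satisfying assignment.

\begin{lemma}\label{lem:unique}
From propositional formulas $\gamma_1,\dots,\gamma_k$ we can compute in polynomial time a Boolean combination $\phi$ of equalities that is splittable iff some $\gamma_j$ has exactly one satisfying assignment.
\end{lemma}
\begin{proof}
We use one shared variable $x$. For each $j$ we use a group consisting of $y_j$ and a variable $z_{j,i}$ for each proposition of $\gamma_j$. Let $\phi=\bigwedge_j\phi_j$, where
\[
\phi_j=\bigwedge_i(z_{j,i}=x\vee z_{j,i}=y_j)\ \wedge\ \bigl(x=y_j\vee\gamma_j(z_{j,1}=y_j,z_{j,2}=y_j,\dots)\bigr).
\]
Suppose $\nu$ is the only satisfying assignment of $\gamma_j$. Then $\phi_j$ is equivalent to
\[
\bigwedge_{\nu_i=1}z_{j,i}=y_j\ \wedge\bigwedge_{\nu_i=0}z_{j,i}=x .
\]
So $\phi$ is decomposable on $\{y_j\}\cup\{z_{j,i}\mid\nu_i=1\}$.

Conversely, let $\phi$ be decomposable on $Y$, where $Y\ne\emptyset$ and, without loss of generality, $x\notin Y$. Choose $j$ such that $Y$ meets the $j$th group. Since $\sim_Y$ has finite index, every infinite sequence $\va^0,\va^1,\dots$ of models of $\phi$ has indices $s\ne t$ for which the \emph{hybrid} $\va^s_Y+\va^t_{Y^c}$ is a model.

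First let $\va^t$ give the value $t$ to all variables. In the hybrid, some variable of the $j$th group differs from $x$. Then $\phi_j$ forces $y_j\ne x$, that is, $y_j\in Y$. Moreover, $\gamma_j$ is satisfied by the assignment $\nu$ with $\nu_i=1$ iff $z_{j,i}\in Y$.

Now let $\nu'$ be any satisfying assignment of $\gamma_j$. Let $\va^t$ give $2t+1$ to $y_j$ and to each $z_{j,i}$ with $\nu'_i=1$, and $2t$ to all other variables. These are models of $\phi$. In the hybrid, $y_j=2s+1$ and $x=2t$. If $\nu_i\ne\nu'_i$, then $z_{j,i}$ is $2s$ or $2t+1$, which violates $\phi_j$. Hence $\nu'=\nu$.
\end{proof}

\begin{lemma}[$\ThetaP$-Hardness]\label{lem:hard}
For every $L\in\ThetaP$ there is a randomised polynomial-time map $w\mapsto\phi$ such that $\phi$ is never splittable if $w\notin L$, and is splittable with probability at least $1-2^{-|w|-1}$ if $w\in L$.
\end{lemma}
\begin{proof}
Take a machine for $L$ that makes $O(\log|w|)$ SAT queries. List the polynomially many answer sequences on which it accepts $w$. For each, let $\alpha$ be the conjunction of the queries answered yes, on disjoint variables, and let $\beta$ be the disjunction of the queries answered no. Then $w\in L$ iff, for some listed pair, $\alpha$ is satisfiable and $\beta$ is not.

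The reduction of Valiant and Vazirani~\cite{VV86} maps $\alpha$ to a random formula $\alpha'$. If $\alpha$ is unsatisfiable, so is $\alpha'$. Otherwise $\alpha'$ has exactly one satisfying assignment with inverse polynomial probability. Using two fresh propositions, form $\gamma$ with $\#\gamma=\#\alpha'+2\#\beta$, where $\#$ counts satisfying assignments. Then $\#\gamma=1$ iff $\#\alpha'=1$ and $\#\beta=0$. Repeat this independently polynomially often for every pair, and apply Lemma~\ref{lem:unique} to all the resulting $\gamma$.
\end{proof}

By a union bound, one choice of random bits works for all inputs of a given length. So if splittability were in coNP, we would have $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$, and the polynomial hierarchy would collapse~\cite{Yap83}.

\subsection{Upper Bound}

Non-decomposability on a given set has a short certificate. However, the certificate does not tell us which variables belong together, as it may involve unrelated blocks. We overcome this by making certificates compete, so that the best one involves no unrelated variables.

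Write $\Dep(E,Y)$ if some section of $\phi$ on $E$ is not decomposable on $Y$. This implies that $Y$ cuts $E$.

\begin{lemma}\label{lem:dep}
\begin{enumerate}
\item Given $\phi$, $E$ and $Y$, deciding $\Dep(E,Y)$ is in NP.
\item If $\Dep(E,Y)$, then $\Dep(E\cap Z,Y)$ for some block $Z$ of $\Pi_\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply Lemma~\ref{lem:crit}(b) to the sections on $E$, which have the same moduli as $\phi$. It shows that $\Dep(E,Y)$ holds iff $\lm{(X)}_{\va,\vv}\ne\lm{(Y,Y^c)}_{\va,\vv}$ for some $\va\in\N^X$ and $\vv\in M\N^E$. By Lemma~\ref{lem:small} we can guess $\va$ and $\vv$.

(2) Let $\psi$ be a section on $E$ that is not decomposable on $Y$. It is $\Pi_\phi$-decomposable. By Proposition~\ref{prop:basic}(2), it is a Boolean combination of its own sections on blocks $Z$, and these are sections of $\phi$ on the sets $E\cap Z$. They cannot all be decomposable on $Y$.
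\end{proof}

\begin{definition}[Chain]
A \emph{chain} is a sequence $(E_1,Y_1),\dots,(E_k,Y_k)$, with $k\ge0$, such that for each $i$ we have $\Dep(E_i,Y_i)$ and $Y_i$ cuts none of $E_1,\dots,E_{i-1}$. Its \emph{weight} is $\sum_i(n+1-|E_i|)$. Its \emph{components} are the connected components of the hypergraph on $X$ with edges $E_1,\dots,E_k$.
\end{definition}

Since $Y_i$ cuts $E_i$ but no earlier edge, each edge merges components. So $k<n$, and the weight is at most $n^2$. By Lemma~\ref{lem:dep}(1), chains can be guessed and verified in NP.

\begin{lemma}\label{lem:chain}
The components of any chain of maximum weight are the blocks of $\Pi_\phi$.
\end{lemma}
\begin{proof}
Suppose some $E_i$ is not contained in a block of $\Pi_\phi$. By Lemma~\ref{lem:dep}(2) we can replace it by a proper subset $E_i\cap Z$. A later $Y_l$ does not cut $E_i$, so it does not cut this subset either. The result is a heavier chain, which is impossible. Hence every component lies in a block.

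Suppose a component $Y$ is a proper subset of a block. Then $\phi$ is not decomposable on $Y$, so $\Dep(X,Y)$ holds. As $Y$ cuts no edge, appending $(X,Y)$ again gives a heavier chain.
\end{proof}

We finish in the manner of the census technique~\cite{Hem89}. Binary search finds the maximum weight $W$ with $O(\log n)$ NP queries. One more query asks for a chain of weight $W$ with at least two components. Thus splittability is in $\ThetaP$. In particular, it is not $\Sigma_2^P$-hard unless the polynomial hierarchy collapses to $\ThetaP$.

To compute $\Pi_\phi$, ask in parallel, for all $w\le n^2$ and all $x,y\in X$, whether some chain of weight $w$ has $x$ and $y$ in one component. The queries with $x=y$ reveal $W$, and those with $w=W$ reveal $\Pi_\phi$. This proves parts (1) and (2) of Theorem~\ref{thm:part}. Part~(3) is proved in Appendix~\ref{app:count}.

\section{Applications of Decomposition}\label{sec:app}

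\subsection{Existential Formulas}

Haase \emph{et al.}~\cite{HKMMZ24} convert an existential Presburger formula, in exponential time, into an equivalent quantifier-free formula whose constants are written in unary. Combining this with the construction of~\cite{HLRW20} gives a doubly exponential decomposition. With unary constants, however, the parameter $q$ of Theorem~\ref{thm:var} is at most the length of the formula. We obtain the following.

\begin{proposition}
Given a $\Pi$-decomposable existential Presburger formula, a quantifier-free $\Pi$-decomposition can be computed in singly exponential time.
\end{proposition}

\subsection{Variable Independence over the Reals}

Two variables are \emph{independent} if they lie in different blocks of $\Pi_\phi$. For quantifier-free linear real arithmetic, Mayorov~\cite{May23} placed independence in $\Sigma_2^P$.

\begin{proposition}
Parts (1) and (2) of Theorem~\ref{thm:part} hold for quantifier-free linear real arithmetic, and independence of two given variables is in $\ThetaP$.
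\end{proposition}
\begin{proof}
The lower bounds use only equalities. For the upper bounds we use the following result of~\cite{BGLZ24}. From an existential formula $\delta(\vz,\vz',\vy)$ one can compute in polynomial time an existential formula in $\vy$ which states that there are distinct $\vz_1,\vz_2,\dots$ with $\delta(\vz_i,\vz_l,\vy)$ for all $i<l$.

Let $\vy$ list the variables outside $E$. Let $\delta$ say that some values for $E\setminus Y$ distinguish the valuations $\vz$ and $\vz'$ of $E\cap Y$. The resulting formula defines the values of $\vy$ whose section has infinite index, and its satisfiability is in NP. Non-empty definable sets contain rational points, so sections with rational constants suffice, both here and in Proposition~\ref{prop:basic}. This gives Lemma~\ref{lem:dep}, and the argument with chains is unchanged.
\end{proof}

\section{Conclusion and Future Work}

The local index determines the size of the smallest monadic decomposition up to a polynomial factor, and an NP oracle suffices to construct a decomposition of that size. When the partition is not given, deciding decomposability is $\ThetaP$-complete under randomised reductions, and finding the finest partition is $\FPpar$-complete.

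Two points remain open. First, our hardness result for splittability is randomised or non-uniform. Making it deterministic would require proving $\mathrm{NP}\subseteq\CeqP$. Second, Theorem~\ref{thm:var} is optimal in the worst case for each $q$, but not for each formula. We do not know an analogue of the local index for blocks with several variables.

\appendix

\section{Small Solutions and the Criterion}\label{app:crit}

\begin{proof}[Proof of Lemma~\ref{lem:ilp}]
Add the rows $\vz\ge0$. All subdeterminants of the matrix are at most $\Delta=(NH)^N$ in absolute value. The polyhedron is the sum of the convex hull of its vertices and its recession cone. By Cramer's rule, the vertices have entries at most $N\Delta T$, and the cone is generated by integer vectors with entries at most $\Delta$~\cite{Sch86}.

By Carath\'eodory's theorem, a solution can be written as $\vz=\bar p+\sum_{i=1}^N\mu_iM\bar g_i$, where $\bar p$ is in the convex hull, the $\bar g_i$ are generators or zero, and $\mu_i\ge0$. Put $\vd=\sum_i\lfloor\mu_i\rfloor M\bar g_i$. Then $\vz_0=\vz-\vd$ is an integer solution with entries at most $N\Delta(T+M)\le KT/(nH)$.
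\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
We apply Lemma~\ref{lem:ilp} twice, with $T=MH$. The first system fixes the truth value that each inequality has at $\va$. It yields a solution $\va'\equiv_M\va$ with entries at most $B$, which satisfies the same atoms as $\va$.

The second system requires $f_j(\vw_S)$ to be at least $1$, zero, or at most $-1$, according to the sign of $f_j(\vv_S)$, for all $j$ and all $S\subseteq X$. It also requires $\vw$ to vanish wherever $\vv$ does. As $\vv$ is a solution, there is a solution $\vw$ with entries at most $B$. Put $\vv'=M\vw$. The evaluation rule gives the same results for $(\va,\vv)$ and $(\va',\vv')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crit}]
By~\eqref{eq:restr}, (a) implies (b). Under (c), the class of $\va$ is determined by its residues modulo $M$ and the values $f_j(\va)$ truncated to $[-B-1,B+1]$. So (c) implies (a).

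Assume (b). Let $\va,\va'$ be as in (c), and let $\vb\in\N^{Y^c}$. Consider the following system in unknowns $(\vz,\vz',\vy)\in\N^Y\times\N^Y\times\N^{Y^c}$.
\begin{itemize}
\item Each inequality of $\phi$ has the same truth value at $\vz+\vy$ as at $\va+\vb$, and the same truth value at $\vz'+\vy$ as at $\va'+\vb$.
\item $f_j(\vz)=f_j(\vz')$ for each $j$ with $f_j(\va)=f_j(\va')$.
\end{itemize}
Lemma~\ref{lem:ilp} with $T=MH$ gives $(\va,\va',\vb)=(\va_0,\va_0',\vb_0)+(\vu,\vu',\vw)$, where $|f_j(\va_0)|,|f_j(\va_0')|\le B$ for all $j$. Adding any non-negative integer multiple of $(\vu,\vu',\vw)$ to $(\va_0,\va_0',\vb_0)$ gives a solution with the same residues modulo $M$. Thus $\phi(\va_0+\vb_0+t(\vu+\vw))=\phi(\va+\vb)$ for all $t$, and likewise for the primed vectors. By (b),
\begin{align*}
\phi(\va+\vb)&=\lim_{t\to\infty}\lim_{s\to\infty}\phi(\va_0+s\vu+\vb_0+t\vw),\\
\phi(\va'+\vb)&=\lim_{t\to\infty}\lim_{s\to\infty}\phi(\va_0'+s\vu'+\vb_0+t\vw).
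\end{align*}
For fixed $t$ and large $s$, the two valuations on the right satisfy the same atoms. For congruences this holds because $\va_0\equiv_M\va_0'$. If $f_j(\va)=f_j(\va')$, then $f_j(\va_0+s\vu)=f_j(\va_0'+s\vu')$ for all $s$. If $f_j(\va),f_j(\va')>B$, then $f_j(\vu),f_j(\vu')>0$, so the inequality is eventually true for both. The case below $-B$ is symmetric. Hence $\phi(\va+\vb)=\phi(\va'+\vb)$, which proves (c).
\end{proof}

\section{Splittability and Exact Counting}\label{app:count}

A function is in GapP if it is the difference of two $\#\mathrm{P}$ functions. GapP contains the polynomial-time integer functions. It is closed under sums over all strings of polynomial length and under products of polynomially many factors~\cite{FFK94}. A language is in $\CeqP$ if it is the zero set of a GapP function.

We construct signed sums of limits that can be non-zero only on variables from a single block. The algebra below and the elements $\kappa_S$ are standard in the theory of set compositions~\cite{AM10}. We prove the properties that we need.

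Let $\mathcal A$ be the rational vector space whose basis consists of the sequences $\pi=(S_1,\dots,S_k)$, $k\ge0$, of disjoint non-empty subsets of $X$. The \emph{support} of $\pi$ is $S_1\cup\dots\cup S_k$. The product of two sequences is their concatenation if their supports are disjoint, and $0$ otherwise. The empty sequence is the unit. We extend $\lm{\cdot}_{\va,\vv}$ linearly to $\mathcal A$.

For $Z\subseteq X$ put $G_Z=1+\sum_{\emptyset\ne S\subseteq Z}(S)$. Since $G_Z-1$ is nilpotent, the series for the logarithm is finite, and
\[
\log G_Z=\sum_{\emptyset\ne S\subseteq Z}\kappa_S,\qquad\text{where}\quad
\kappa_S=\sum_{\substack{\pi=(S_1,\dots,S_k)\\ \text{with support }S}}\frac{(-1)^{k-1}}{k}\,\pi .
\]
A \emph{bracket} with support $E$ is an iterated commutator $\lambda=[\cdots[\kappa_{S_1},\kappa_{S_2}],\dots,\kappa_{S_k}]$, where $k\ge1$ and $(S_1,\dots,S_k)$ has support $E$. Call $E$ \emph{linked} if $\lm{\lambda}_{\va,\vv}\ne0$ for some bracket $\lambda$ with support $E$ and some $\va\in\N^X$, $\vv\in M\N^X$.

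\begin{lemma}\label{lem:linked}
$\phi$ is decomposable on $Y$ iff $Y$ cuts no linked set.
\end{lemma}
\begin{proof}
We may assume $\emptyset\ne Y\ne X$. Suppose $\phi$ is decomposable on $Y$. The linear map with $R(\pi)=\pi|_Y\otimes\pi|_{Y^c}$ is an algebra homomorphism $\mathcal A\to\mathcal A\otimes\mathcal A$, and $R(G_X)=G_Y\otimes G_{Y^c}$. Taking logarithms gives
\[
R(\log G_X)=\log G_Y\otimes1+1\otimes\log G_{Y^c}.
\]
Comparing supports, $R(\kappa_S)$ is $\kappa_S\otimes1$ if $S\subseteq Y$, is $1\otimes\kappa_S$ if $S\subseteq Y^c$, and is $0$ otherwise. As $\mathcal A\otimes1$ commutes with $1\otimes\mathcal A$, we get $R(\lambda)=0$ for every bracket whose support is cut by $Y$. By~\eqref{eq:restr}, $\lm{\cdot}_{\va,\vv}$ factors through $R$. Hence $\lm{\lambda}_{\va,\vv}=0$.

Conversely, suppose $Y$ cuts no linked set. Let $I$ be the span of all products $\lambda\pi$, where $\lambda$ is a bracket whose support is cut by $Y$ and $\pi=(S_1,\dots,S_k)$ is a basis element. If the supports of $\lambda$ and $\pi$ meet, the product is zero. Otherwise $\lm{\lambda\pi}_{\va,\vv}$ is an iterated limit of the numbers $\lm{\lambda}_{\va+t_1\vv_{S_1}+\dots+t_k\vv_{S_k},\vv}$, which are all zero. So every $\lm{\cdot}_{\va,\vv}$ vanishes on $I$.

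Clearly $I$ is a right ideal, and we claim that it is two-sided. Comparing supports in $G_X=\exp(\sum_S\kappa_S)$ shows that the $\kappa_S$ generate $\mathcal A$. Moreover $\kappa_S\lambda=\lambda\kappa_S-[\lambda,\kappa_S]$, and the last term is zero or again a bracket whose support is cut by $Y$. The claim follows.

In $\mathcal A/I$ we have $\kappa_S=0$ whenever $Y$ cuts $S$. Also $\kappa_S$ commutes with $\kappa_{S'}$ whenever $S\subseteq Y$ and $S'\subseteq Y^c$. Thus $\log G_X=\log G_Y+\log G_{Y^c}$ in $\mathcal A/I$, with commuting summands, and so $G_X-G_YG_{Y^c}\in I$. Each spanning element of $I$ has a single support. Taking the part with support $X$ therefore gives $(X)-(Y,Y^c)\in I$. This yields condition (b) of Lemma~\ref{lem:crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:part}(3)]
Assume $n\ge2$. By Lemma~\ref{lem:linked}, the blocks of $\Pi_\phi$ are the connected components of the hypergraph of linked sets. Consider lists of $n-1$ triples $(\lambda_i,\va_i,\vv_i)$, repetitions allowed, with the following properties. Each $\lambda_i$ is a bracket, described by its sequence of sets. The vectors $\va_i\in\N^X$ and $\vv_i\in M\N^X$ have entries at most $MB$. The supports of the $\lambda_i$ form a connected hypergraph on $X$. Such lists have polynomial length and can be recognised in polynomial time. Summing over all of them, define
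\[
g(\phi)=\sum_{\text{lists}}\ \prod_{i=1}^{n-1}\Bigl((n!)^n\,\lm{\lambda_i}_{\va_i,\vv_i}\Bigr)^2 .
\]
By Lemma~\ref{lem:small}, $g(\phi)\ne0$ iff the hypergraph of linked sets is connected. Hence $g(\phi)=0$ iff $\phi$ is splittable.

Expanding the commutators and the $\kappa_S$ writes $(n!)^n\lm{\lambda}_{\va,\vv}$ as a sum, indexed by strings of polynomial length, of integers computable in polynomial time. So $g$ is in GapP.
\end{proof}

\end{document}
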